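# Gluing hyperbolic plugs without the filling hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a strongly transverse gluing of a three-dimensional hyperbolic plug can be isotoped through such gluings, with the vector field fixed, to produce an Anosov flow. The boundary laminations need not be filling, and nothing needs to be orientable. We also prove that the Anosov gluings in one strong isotopy class form a path-connected set. This answers the uniqueness question of Béguin–Bonatti–Yu for smooth plugs without assuming transitivity.

## 1. Introduction

### Definitions

Manifolds, vector fields and gluing maps are smooth. A *hyperbolic plug* $(M,X)$ is a compact 3-manifold, possibly disconnected or nonorientable, with a nonsingular vector field transverse to the boundary. Its maximal invariant set $\Lambda$ is required to be hyperbolic, with one-dimensional strong stable and unstable bundles. Put
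$$L^s=W^s(\Lambda)\cap\partial^{in}M,\qquad L^u=W^u(\Lambda)\cap\partial^{out}M .$$
Let $\Gamma:\partial^{in}M\setminus L^s\to\partial^{out}M\setminus L^u$ be the crossing map and $\tau$ the crossing time.

A *gluing map* is a diffeomorphism $\psi:\Sigma^{out}\to\Sigma^{in}$ between unions of exit and entrance components. It is *complete* if the quotient $M_\psi$ is closed, and *Anosov* if moreover $X$ induces an Anosov flow. It is *strongly transverse* if, on $\Sigma^{in}$:

- **(T1)** $L^s$ and $\psi(L^u)$ are transverse;
- **(T2)** every complementary region of their union is a rectangle with sides alternately in the two laminations;
- **(T3)** every compact leaf of either lamination meets the other lamination.

A *gap* is a component of $\partial^{in}M\setminus L^s$. If $\psi$ is strongly transverse, each gap in $\Sigma^{in}$ is a strip, an annulus or a Möbius band (§3). The laminations are *filling* when all gaps are strips.

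Condition (T3) follows from (T1) and (T2) in the settings of [BBY, BY, Ho]. Compact leaves of filling laminations are essential, so they cannot lie in a strip. If the laminations are nowhere dense, as for any transitive Anosov gluing, a leaf violating (T3) would produce a region with a closed side or an infinite spiral.

Each compact leaf of $L^s$ lies in the stable manifold of a periodic orbit. Its *dynamical orientation* makes it homotopic there to a positive multiple of that orbit. Call a gap **coherent** if it is a Möbius band, or an annulus whose two boundary circles have parallel dynamical orientations. Call a gap $D$ **returning** if $D\subset\Sigma^{in}$ and $\Gamma(D)\subset\Sigma^{out}$.

### Previous results

*Existence.* Béguin, Bonatti and Yu [BBY, Theorem 1.5] made a strongly transverse complete gluing Anosov by deforming both $X$ and $\psi$. They assumed filling laminations and no attractors or repellers. Paulet [Pa] allowed attractors, repellers and quasi-transverse boundary. Hozoori [Ho] showed that for oriented plugs $X$ can be kept fixed, also for partial gluings, which answers [BBY, Question 1.4].

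All three theorems assume filling laminations. Non-filling gluings have been treated for explicit models with annular gaps, by Bonatti–Langevin [BL], Barbot [Ba] and Barbot–Fenley [BF].

*Uniqueness.* Question 1.7 of [BBY] asks whether strongly isotopic Anosov gluings give orbit equivalent flows. Béguin and Yu [BY] proved this for transitive flows on orientable manifolds. Barthelmé and Paulet [BP] treat more general gluings. They also obtain orbit equivalence under transitivity, and otherwise obtain equivalence of free homotopy data. Gu and Shi [GS] join isotopically orbit equivalent Anosov flows by paths of Anosov flows, again in the transitive case.

### New results

**Theorem A.** *Let $(M,X)$ be any hyperbolic plug.*

*(a) Let $\psi_0$ be a strongly transverse gluing map with no coherent returning gap. There is an isotopy $(\psi_r)$, constant on a neighbourhood of $L^u$ and hence strongly transverse, such that $(M_{\psi_1},X)$ is a hyperbolic plug. If $\psi_0$ is complete, $\psi_1$ is Anosov.*

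*(b) If some gap is coherent, no strongly transverse gluing map is Anosov.*

**Theorem B.** *If two Anosov gluing maps of a hyperbolic plug are joined by a path of strongly transverse gluing maps, they are joined by a path of strongly transverse Anosov gluing maps.*

**Corollary C.** *Let $(X_r,\psi_r)_{r\in[0,1]}$ be a $C^1$-continuous path of hyperbolic plugs on $M$ with strongly transverse complete gluing maps. If the flows induced at $r=0$ and $r=1$ are Anosov, they are orbit equivalent.*

So either no strong isotopy class of complete gluings contains an Anosov gluing, or each contains exactly one path component of them. The alternative depends only on the plug.

Filling plugs have no coherent gaps, so Theorem A(a) contains the dynamical conclusion of Hozoori's theorem. For closed oriented quotients it also gives his invariant contact form, because every Anosov flow has a strongly adapted one [Ho, §2.4]. It further covers plugs with both strips and annuli.

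The obstruction in (b) does occur. Take $X=\partial_\theta+Y$ on $S^1\times(\text{pair of pants})$, where $Y$ is a gradient field with one saddle. The laminations are unions of circle fibres, and all gaps are coherent. Glue this plug to its time reversal by linear maps not matching the fibres. This gluing is strongly transverse, so the filling hypothesis cannot simply be deleted.

We make no claim about quasi-transverse boundaries or about gluings that are not strongly transverse.

**Method.** Following [BBY], we make the crossing map strongly hyperbolic inside each gap. We write it in cross coordinates, the implicit representation of Shilnikov and Palis–Yoccoz [PY]. There the stable and unstable problems decouple, and each is solved by multiplying one function by a slowly varying cutoff. This works on annuli as well as strips and needs no distortion estimate. Convex interpolation in the same coordinates gives Theorem B.

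## 2. Linear estimates

Let $\varphi_s$ be the flow and $A_s$ the linear Poincaré flow on $\mathcal N=TM/\mathbb RX$. Along a transverse surface we identify $\mathcal N$ with the tangent bundle of the surface. We use four standard facts.

- **(F1)** [BBY] $L^s$ is a compact lamination with finitely many compact leaves, and every noncompact half-leaf spirals onto one of them. Each compact leaf is a cross-section of a stable separatrix of a periodic orbit. A vector at a point of $L^s$ has bounded forward $A$-orbit exactly when it is tangent to $L^s$. The time-reversed statements hold for $L^u$. Hyperbolic plugs are $C^1$ structurally stable.
- **(F2)** [Do] A compact nonsingular invariant set is hyperbolic if its linear Poincaré flow is.
- **(F3)** [Ha] The weak stable and unstable plane fields of a smooth three-dimensional Anosov flow are $C^1$.
- **(F4)** [Sm] A compactly supported diffeomorphism of the plane is isotopic to the identity with compact support. The same holds on the open annulus if some lift to the universal cover is the identity near both ends, since this excludes Dehn twists.

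The first lemma is the usual quasi-hyperbolicity argument of Mañé, Sacker–Sell and Selgrade.

**Lemma 2.1.** *Consider a nonsingular vector field on a compact manifold, transverse to the boundary. Suppose no nonzero normal vector has a complete bounded orbit. Then there are $C,\lambda>0$ such that, along every orbit segment and for $0\le s\le T$,*
$$|A_sv|\le C\big(e^{-\lambda s}|v|+e^{-\lambda(T-s)}|A_Tv|\big).$$

*Proof.* First, $|A_sv|\le C_0\max(|v|,|A_Tv|)$ for some $C_0$. Otherwise, normalizing at the maximum and passing to a limit gives a complete bounded orbit.

By compactness there is also $T_0$ such that $\max_{|s|\le T_0}|A_sv|>2C_0|v|$ whenever $v\ne0$ and this orbit segment exists. So $u_n=|A_{nT_0}v|$ satisfies $\max(u_{n-1},u_{n+1})>2u_n$. Once such a sequence fails to halve, it doubles at every later step. The estimate follows. ∎

**Lemma 2.2.** *For a hyperbolic plug, write $w=D\Gamma(v)$.*

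*(a) $|d\tau(v)|\le C(|v|+|w|)$.*

*(b) Let $\ell^s,\ell^u$ be continuous line fields extending $TL^s,TL^u$. As the base point of $v$ approaches $L^s$, uniformly,*
$$\operatorname{dist}(v,\ell^s)+\operatorname{dist}(w,\ell^u)=o(|v|+|w|).$$

*(c) $TL^s$ and $TL^u$ are Lipschitz.*

*Proof.* (a) Take a 1-form $\alpha$ with $\alpha(X)=1$. Since $w=D\varphi_\tau v+d\tau(v)X$,
$$d\tau(v)=\alpha(w)-\alpha(v)-\int_0^\tau(\mathcal L_X\alpha)(A_sv)\,ds .$$
Apply Lemma 2.1.

(b) Normalize $|v|+|w|=1$ and pass to a limit. Since $\tau\to\infty$, Lemma 2.1 shows that the limit of $v$ has bounded forward orbit and the limit of $w$ has bounded backward orbit. Apply (F1).

(c) This is the Hirsch–Pugh section argument. Let $N^s$ be the stable line field in $\mathcal N$ over $W^s(\Lambda)$. Let $\mu(p),\nu(p)$ be the norms of $A_T$ on $N^s_p$ and $\mathcal N_p/N^s_p$. Orbits in $W^s(\Lambda)$ approach $\Lambda$ uniformly. Hence
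$$\mu\le Ce^{-\lambda T},\qquad \nu\ge C^{-1}e^{\lambda T},\qquad \|D\varphi_T\|\le C\nu,$$
with $C\ge1$ independent of $T$. Fix $T$ with $\nu\ge1$ and $4C\mu\le\frac12$.

Let $\Delta(p,q)$ be the angle between $N^s_p$ and $N^s_q$, compared by parallel transport. The projectivization of $A_T^{-1}$ has derivative $\mu/\nu$ at $N^s$. So for $d(p,q)$ below some $d_0$,
$$\Delta(p,q)\le \frac{2\mu(p)}{\nu(p)}\Delta(\varphi_Tp,\varphi_Tq)+C_T\,d(p,q),\qquad d(\varphi_Tp,\varphi_Tq)\le 2C\nu(p)\,d(p,q).$$
For $\eta>0$, the finite number $K_\eta=\sup\Delta/(d+\eta)$ therefore satisfies $K_\eta\le\max(K_\eta/2+C_T,\ \pi/d_0)$. Let $\eta\to0$. Reverse time for $TL^u$. ∎

### Modifications of the return map

Fix a strongly transverse $\psi$ and put $S=\Sigma^{in}$. From now on $L^s$ and $L^u$ denote the two laminations on $S$. Let $U$ be the union of the returning gaps, and let $f=\psi\circ\Gamma:U\to S$. The phrase "at infinity" means outside sufficiently large compact sets.

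A *modification* of $f$ is a map $f\circ g$, where $g$ is a $C^1$ diffeomorphism of $U$ isotopic to the identity with compact support. If $g$ is smooth, the isotopy can be taken smooth. Then $f\circ g$ is the return map of the gluing map $\psi\circ\Gamma g\Gamma^{-1}$, which is isotopic to $\psi$ relative to a neighbourhood of the exit lamination. We identify smooth modifications with these gluing maps.

Call a modification $f'$ *hyperbolic* if there are a continuous splitting $TS=H\oplus V$, continuous norms, and constants $0\le\theta<1$ and $b,c\ge0$ with $bc<(1-\theta)^2$, such that
$$|w_H|\le\theta|v_H|+b|w_V|,\qquad |v_V|\le c|v_H|+\theta|w_V|\qquad\text{for } w=Df'(v),\tag{1}$$
$$|v_V|\le c|v_H|\ \text{ on }TL^s,\qquad |w_H|\le b|w_V|\ \text{ on }TL^u.\tag{2}$$

This condition is $C^1$-open among modifications supported in a given compact set, since the constants can be increased slightly. So hyperbolic modifications, and paths of them, can be smoothed, keeping any smooth endpoints fixed.

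**Lemma 2.3.** *The quotient by a smooth hyperbolic modification is a hyperbolic plug.*

*Proof.* Choose $\kappa>0$ with $b<\kappa(1-\theta)$ and $\kappa c<1-\theta$. Put $Q(v)=\kappa|v_V|-|v_H|$. By (2), $Q<0$ on $TL^s\setminus0$ and $Q>0$ on $TL^u\setminus0$. By (1), for some $\varepsilon>0$,
$$Q(w)-Q(v)\ge(\kappa(1-\theta)-b)|w_V|+(1-\theta-\kappa c)|v_H|\ge\varepsilon(|v|+|w|).$$

Take a nonzero normal vector over a complete orbit not contained in $\Lambda$. Let $v_n$ be its values at the successive crossings of $S$. Suppose $Q(v_0)\ge0$. If there are infinitely many later crossings, $Q(v_n)$ grows exponentially. Otherwise the last crossing lies on $L^s$, and $v_n\notin TL^s$ there. In both cases the forward orbit is unbounded. Symmetrically, $Q(v_0)\le0$ makes the backward orbit unbounded. So Lemma 2.1 applies to the quotient.

Every fibre over the maximal invariant set contains a nonzero vector with bounded forward orbit. This is clear if there are finitely many later crossings. Otherwise, compactness and monotonicity of $Q$ give $v_0\ne0$ with $Q(v_n)\le0$ for all $n\ge0$. Then $\sum_{n\ge0}|v_n|<\infty$, and Lemma 2.1 bounds the orbit between crossings. The same holds backward.

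Thus the forward bounded and backward bounded vectors form complementary invariant lines. Lemma 2.1, applied to arbitrarily long segments, shows that they are uniformly contracted forward and backward respectively. These estimates imply continuity, and (F2) concludes. ∎

## 3. Line fields and gaps

Let $\mathcal U$ be the space of Lipschitz line fields on $S$ tangent to $L^u$ and transverse to $L^s$. Define $\mathcal S$ symmetrically. Both carry the $C^0$ topology. Every statement in this section has a symmetric version with $s$ and $u$ exchanged.

**Lemma 3.1.** *$\mathcal U$ is nonempty and path connected. Every half-leaf of an element of $\mathcal U$ meets $L^s$.*

*Proof.* Lemma 2.2(c) and a partition of unity give a suitable line field near $L=L^s\cup L^u$. Any neighbourhood of $L$ contains all but finitely many rectangles. Along the boundary of a rectangle, the field is tangent to two sides and transverse to the other two. So it has index zero and extends. Likewise $\mathcal S\ne\emptyset$.

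Let $\ell_0,\ell_1\in\mathcal U$ and fix $k\in\mathcal S$. Near $L$, the angles from $k$ to $\ell_i$ lie in $(0,\pi)$, for either local orientation. They extend as real-valued angles over each rectangle. Linear interpolation of these angles gives a path in $\mathcal U$.

If a half-leaf misses $L^s$, its limit set is a compact union of leaves disjoint from $L^s$. If this set meets $L^u$, it contains a compact leaf of $L^u$, contradicting (T3). Otherwise it lies in the open rectangles, contradicting Poincaré–Bendixson. ∎

Call a Lipschitz line field $V$ *short for $L^s$* if it is transverse to $L^s$ and all its half-leaves meet $L^s$. By compactness, its leaves cross the gaps in arcs of bounded length, the *$V$-arcs*. They make the metric completion $\bar D$ of each gap an interval bundle over a line or a circle. So $D$ is a strip, an annulus or a Möbius band. By (F1), only finitely many gaps are not strips.

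The midpoint of an arc of length at least $\varepsilon$ lies at a definite distance from $L^s$. Hence the arc lengths tend to $0$ at both ends of a strip.

**Charts.** Suppose $V$ is short and $C^1$, with a $C^1$ norm. On the universal cover of $\bar D$ define two coordinates:

- $x\in\mathbb R$ is the arclength position, on one boundary line, of the foot of the $V$-arc;
- $\rho\in[0,h(x)]$ is the distance along that arc.

For an annulus, rescale $x$ so that the deck generator is $x\mapsto x+1$.

By the variational equation, the differential of this chart, its inverse, and $h'$ are bounded. The bounds depend only on $C^1$ bounds for $V$ and its norm, the maximal arc length, and the angle between $V$ and $L^s$. In particular they do not depend on $D$.

Given $\ell\in\mathcal U$, mollification gives smooth line fields $V_\eta$ within angle $\eta$ of $\ell$, with uniformly bounded $C^1$ norms. For small $\eta$ they are short, with uniformly bounded arc lengths. **The chart bounds are therefore independent of $\eta$.**

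Call $\ell^s\in\mathcal S$ *good* if, on each completed annular gap, it is the kernel of $dy$ for a smooth submersion $y:\bar D\to[-1,1]$ equal to $\pm1$ on the boundary circles. Define good elements of $\mathcal U$ symmetrically. Let $\mathcal Z$ be the space of transverse pairs $(\ell^s,\ell^u)$ of good fields.

**Lemma 3.2.** *For each $\ell\in\mathcal U$, the good elements of $\mathcal S$ transverse to $\ell$ form a nonempty path-connected set. The space $\mathcal Z$ is nonempty and connected.*

*Proof.* The lines transverse to $\ell$ form an affine bundle, so $TL^s$ extends to a Lipschitz section of it. On an annular gap, put $y=2\rho/h-1$ in the chart of $V_\eta$. Then $|dy|$ is bounded above and $|dy|_{V_\eta}|$ is bounded below, independently of $\eta$. So $\ker dy$ is transverse to $\ell$ for small $\eta$. Replace the section by $\ker dy$ on each annular gap. The result is Lipschitz and good.

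To join two such fields, interpolate affinely outside the annular gaps. Inside them, interpolate the functions $y$, chosen with the same boundary values.

An open surjection with connected fibres and connected base has connected total space. Transversality is an open condition, so the projections from a space of transverse pairs are open maps. Projecting to $\mathcal U$ shows that the transverse pairs $(\ell^s,\ell)$ with $\ell^s$ good form a connected space. By the symmetric first assertion, its other projection is the set of all good elements of $\mathcal S$, which is therefore connected. Finally, $\mathcal Z$ projects onto this set with connected fibres. ∎

## 4. Proof of Theorem A

Let $V$ and $H$ be $C^1$ line fields, short for $L^s$ and $L^u$ respectively. Let $D$ be a returning gap. Then $D'=f(D)$ is a component of $S\setminus L^u$ of the same topological type.

Let $x$ be the coordinate on the universal cover of $\bar D$ that is constant on $V$-arcs. Let $t$ be the corresponding coordinate for $\bar D'$, constant on $H$-arcs. Fix a lift of $f$, and lift modifications by lifting their isotopies. For annuli, orient $t$ so that $f$ conjugates the deck generators $x\mapsto x+1$ and $t\mapsto t+1$.

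### The obstruction

**Lemma 4.1.** *Let $\gamma$ be a boundary circle of an annular returning gap. Then $t\circ f-x\to+\infty$ at $\gamma$ if $x$ increases in the dynamical orientation of $\gamma$. Otherwise $t\circ f-x\to-\infty$. The same holds on the annular double cover of a Möbius gap.*

*Proof.* Let $O$ be the periodic orbit attracting $\gamma$. Choose a compact tubular neighbourhood $N$ of $O$ and a fibration $\vartheta:N\to\mathbb R/\mathbb Z$ with $X\vartheta>0$.

In a local section to $O$, the orbits from a collar of $\gamma$ in $D$ fill an open quadrant near $O$. This quadrant misses $W^s(\Lambda)$. So does the unstable half-axis bounding it, because a stable leaf meeting that half-axis would cross into the quadrant. Hence a neighbourhood of a fundamental arc of the half-axis leaves $M$ in bounded time. It follows that there are $T_0,T_1$ such that the orbit of every $p\in D$ near $\gamma$ stays in $N$ during $[T_0,\tau(p)-T_1]$.

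The maps $\vartheta\circ\varphi_{T_0}$ and $\vartheta\circ\varphi_{-T_1}\circ\psi^{-1}$ extend continuously to the corresponding closed collars in $\bar D$ and $\bar D'$. The orbit segments show that they have the same degree $k\ne0$. It is positive exactly when $x$ increases in the dynamical orientation. Their real lifts are $kx+O(1)$ and $kt+O(1)$. Thus $k(t\circ f-x)+O(1)$ is the increase of $\vartheta$ along the orbit segment, which tends to $+\infty$. ∎

**Proof of Theorem A(b).** Suppose $\psi$ is Anosov. Let $V$ and $H$ be the traces on $S$ of the weak unstable and weak stable foliations. They are $C^1$ by (F3) and short by Lemma 3.1. Since $Df(V)=V$ is transverse to $H$, the function $t\circ f$ is strictly monotone on each $V$-arc. In a coherent gap, Lemma 4.1 makes it tend to the same infinity at both ends of the arc. This is a contradiction. ∎

### Cross coordinates

Assume from now on that no returning gap is coherent. Fix $(\ell^s,\ell^u)\in\mathcal Z$. Require $V$ to be transverse to $\ell^s$ and $H$ to be transverse to $\ell^u$. Smooth approximations of $\ell^u$ and $\ell^s$ will do.

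A modification $f'$ is a **$\delta$-model** if
$$\operatorname{dist}(v,\ell^s)+\operatorname{dist}(w,\ell^u)\le\delta(|v|+|w|)\qquad\text{for all } w=Df'(v).$$
For small $\delta$, a $\delta$-model satisfies (1) and (2) for the splitting $\ell^s\oplus\ell^u$, with $\theta=b=c=C\delta$. So it is hyperbolic once $\delta$ is below a threshold depending only on the angle between $\ell^s$ and $\ell^u$.

Put $\Pi=\mathbb R^2$ if $D$ is a strip, and $\Pi=\mathbb R^2/\mathbb Z(1,1)$ if $D$ is an annulus. A *parametrization* of $D$ is a $C^1$ diffeomorphism $P:\Pi\to D$ whose lift satisfies $x\circ P(x,t)=x$. A parametrization $P'$ of $D'$ satisfies $t\circ P'(x,t)=t$ instead.

Say that $f'$ is *represented* on $D$ if $(x,t\circ f'):D\to\Pi$ is a diffeomorphism. Its inverse $P$ and the map $P'=f'\circ P$ are then parametrizations, and $f'=P'\circ P^{-1}$.

**Lemma 4.2.** *A modification $f'$ with $Df'(V)$ transverse to $H$ on $D$ is represented on $D$. Some modification is represented on every returning gap.*

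*Proof.* Let $v\in V$ and $w=Df(v)$. At infinity in $U$, Lemma 2.2(b) gives $|v|=o(|w|)$ and $\operatorname{dist}(w,\ell^u)=o(|w|)$. By Lemma 2.2(a), outside a compact subset of $U$ we get
$$|dt(w)|\ge C^{-1}(|v|+|w|)\ge C^{-2}|d\tau(v)|.$$
So $t\circ f$ has nonzero derivative along $V$ there, and it tends to infinity at both ends of each $V$-arc.

This derivative has one sign at infinity in $D$. For a strip, this is because the complement of a large disc is connected. For an annulus, it follows from Lemma 4.1 and noncoherence. Hence $t\circ f$ tends to opposite infinities at the two ends of each arc, and so does $t\circ f'$. The first assertion follows, and it applies to $f$ itself on all but finitely many gaps.

Let $D$ be a remaining gap. On any given arc, we can make the derivative of $t\circ f$ nonzero by adding a function with compact support in $D$. The same function works on nearby arcs. A partition of unity in $x$ then gives a diffeomorphism $\Phi=(x,t_1):D\to\Pi$ equal to $(x,t\circ f)$ at infinity. Symmetrically, there is a diffeomorphism $\Phi'=(x_1,t):D'\to\Pi$ equal to $(x\circ f^{-1},t)$ at infinity.

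The map $\Phi'^{-1}\circ\Phi$ agrees with $f$ at infinity, also at the level of lifts. By (F4) it defines a modification, which is represented by $(\Phi^{-1},\Phi'^{-1})$. ∎

For $\xi=(\xi_1,\xi_2)\in\mathbb R^2$, put $v=DP(\xi)$ and $w=DP'(\xi)$. Then $\xi=(dx(v),dt(w))$, so the chart bounds give
$$|\xi|\le C(|v|+|w|),\quad |v|\le C\big(|\xi_1|+\operatorname{dist}(v,\ell^s)\big),\quad |w|\le C\big(|\xi_2|+\operatorname{dist}(w,\ell^u)\big).\tag{3}$$

Call $P$ *$\delta$-flat* if $\operatorname{dist}(DP(\xi),\ell^s)\le\delta|\xi|$ for all $\xi$. Define flatness of $P'$ using $\ell^u$. For small $\delta$, (3) has the following consequences, with $C$ independent of the gap.

- Flat parametrizations have derivative bounded by $C$.
- The parametrizations of a represented $\delta$-model are $C\delta$-flat.
- A modification with $\delta$-flat parametrizations is a $C\delta$-model.

By Lemma 2.2(b), the parametrizations of any represented modification are, for every $\delta>0$, $\delta$-flat off a compact subset of $U$. We say they are *flat at infinity*.

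If two parametrizations $P_0,P_1$ agree at infinity, define $P_r$ by
$$\rho\circ P_r=(1-r)\,\rho\circ P_0+r\,\rho\circ P_1 .$$
This is again a parametrization, and
$$|\partial_tP_r|=(1-r)|\partial_tP_0|+r|\partial_tP_1|,\qquad |\partial_xP_r|\le C\max_{i=0,1}|\partial_xP_i|.\tag{4}$$
The same holds for $P'$, with $x$ and $t$ exchanged. In particular, changing $P$ and $P'$ on compact sets in finitely many gaps turns a modification into a modification.

### Flattening

**Lemma 4.3.** *Let $P$ be flat at infinity. For each $\delta>0$ there is a $\delta$-flat parametrization equal to $P$ at infinity. The same holds for $P'$.*

*Proof.* Let $\omega$ be a unit 1-form on $\bar D$ with kernel $\ell^s$.

*Step 1: a chart.* We find a $C^1$ chart $(x,y)$ with $y\in[-1,1]$, and a constant $K$, such that
$$|\omega(\partial_x)|\le\delta/3,\qquad \omega(\partial_x)\to0\text{ at infinity in }D,\qquad K^{-1}h\le|\omega(\partial_y)|\le Kh .$$
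On an annulus, take the function $y$ given by goodness.

On a strip, start with $y_0=2\rho/h-1$. Let $Z$ be the unit field along $V$, with flow $Z_\rho$, and let $\gamma(x)$ be the boundary line $\rho=0$. In the chart $(x,y_0)$,
$$\partial_x=DZ_\rho(\gamma')+(\rho/h)\,h'Z,\qquad \partial_{y_0}=\tfrac h2Z .$$
We have $\omega(\partial_x)=0$ on both boundary lines. As $|x|\to\infty$ we have $h\to0$, so $\omega(DZ_\rho\gamma')\to0$ uniformly. Taking $\rho=h$ gives $h'\to0$. Hence $\omega(\partial_x)\to0$ at infinity in $D$.

We can therefore choose a smooth compactly supported function $\sigma(x,y_0)$ with $|\omega(\partial_x+\sigma\partial_{y_0})|\le\delta/3$. Let $y$ be constant along this vector field and equal to $y_0$ at $x=0$. Since $\sigma$ has compact support, $\partial y/\partial y_0$ is bounded above and away from zero. This is the required chart.

*Step 2: squeezing.* Write $P=(x,\beta(x,t))$, choosing the sign of $y$ so that $\beta_t>0$. Since
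$$P^*\omega=\omega(\partial_x)\,dx+\omega(\partial_y)\,d\beta ,$$
we have $h|d\beta|\to0$ at infinity. Choose a compact set $\Pi_0$ outside which $Kh|d\beta|\le\delta/3$. Choose $m_0\in(0,1)$ such that $m_0Kh|d\beta|\le\delta/3$ everywhere.

There is a smooth function $m:\Pi\to[m_0,1]$ such that
$$m=m_0\text{ on }\Pi_0,\qquad m=1\text{ at infinity},\qquad Kh|dm|\le\delta/3,\qquad \beta\,m_t\ge0 .$$
To construct it, use even compactly supported cutoffs $\chi_i:\mathbb R\to[0,1]$. Take them equal to $1$ on a long interval, nonincreasing on $[0,\infty)$, and with very small derivative.

- On a strip, put $m=1-(1-m_0)\chi_1(x)\chi_2(t)$. Choose $\chi_2$ after $\chi_1$, so that $\beta$ has the sign of $t$ wherever $\chi_1\chi_2'\ne0$.
- On an annulus, put $m=1-(1-m_0)\chi_2(t-x)$. Here $\beta$ has the sign of $t-x$ when $|t-x|$ is large.

Put $P_1=(x,m\beta)$. Then $(m\beta)_t=m\beta_t+\beta m_t>0$, and $P_1=P$ at infinity. So $P_1$ is a parametrization. Finally,
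$$|P_1^*\omega|\le\delta/3+Khm|d\beta|+Kh|dm|\le\delta .\qquad∎$$

**Proof of Theorem A(a).** Take the modification given by Lemma 4.2. Its parametrizations are $\delta$-flat on all but finitely many gaps. Apply Lemma 4.3 on the others, and smooth the resulting modification.

This shows that *smooth $\delta$-models exist for every pair in $\mathcal Z$ and every $\delta>0$.* For small $\delta$ they are hyperbolic, and Lemma 2.3 concludes. ∎

## 5. Proof of Theorem B

All gluings are now complete. By Theorem A(b), no gap is coherent. Let $\mathcal A$ be the space of strongly transverse Anosov gluing maps.

We attach to each strongly transverse $\psi$ a path component $\mathfrak c(\psi)$ of $\mathcal A$. We show that it is constant along paths, and that it contains $\psi$ when $\psi\in\mathcal A$.

Below, $H$ and $V$ are uniformly transverse, and $C$ denotes constants independent of $\delta$ and of the gap. Since $\ker dx=V$ and $\ker dt=H$,
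$$C^{-1}|\xi_1|\le|v_H|\le C|\xi_1|,\qquad C^{-1}|\xi_2|\le|w_V|\le C|\xi_2|.\tag{5}$$

### The distinguished component

**Lemma 5.1.** *For each pair $(\ell^s,\ell^u)\in\mathcal Z$ there is $\delta>0$ such that all smooth $\delta$-models lie in one path component of $\mathcal A$.*

*Proof.* Let $V$ and $H$ be the mollifications of $\ell^u$ and $\ell^s$ within angle $\delta$. Let $f_0,f_1$ be $\delta$-models. For small $\delta$, the model inequality prevents $Df_i$ from sending a nonzero vector of $V$ into $H$. By Lemma 4.2, $f_i$ is represented by $C\delta$-flat pairs $(P_i,P_i')$. These pairs agree off a compact subset of $U$. Flatness gives
$$|(DP_i\,\xi)_V|\le C\delta|\xi|,\qquad |(DP_i'\,\xi)_H|\le C\delta|\xi| .$$

Along the path $P_0'\circ P_r^{-1}$, (4) gives
$$|v_V|\le C|\xi_1|+C\delta|\xi_2|,\qquad |w_H|\le C\delta|\xi| .$$
By (5), conditions (1) and (2) hold with $\theta=b=C\delta$ and $c=C$. Symmetrically, along $P_r'\circ P_1^{-1}$ they hold with $\theta=c=C\delta$ and $b=C$. For small $\delta$, this joins $f_0$ to $f_1$ through hyperbolic modifications. Smooth the path and apply Lemma 2.3. ∎

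A $\delta/2$-model for a sufficiently close pair is a $\delta$-model for the given pair. So the component in Lemma 5.1 is locally constant on $\mathcal Z$. By Lemma 3.2 it depends only on $\psi$. Call it $\mathfrak c(\psi)$.

**Lemma 5.2.** *$\mathfrak c(\psi_r)$ is constant along any path of strongly transverse gluing maps.*

*Proof.* Fix $r_0$ and a pair $(\ell^s,\ell^u)\in\mathcal Z$ for $\psi_{r_0}$. Put $u_r=\psi_r\circ\psi_{r_0}^{-1}$. For $r$ in a small interval $J$ around $r_0$, the pair $(\ell^s,(u_r)_*\ell^u)$ belongs to $\mathcal Z$ for $\psi_r$, with angle bounded below.

If $f'$ is a smooth $\delta$-model for $\psi_{r_0}$, then $u_r\circ f'$ is a $2\delta$-model for $\psi_r$. For small $\delta$ these maps form a path in $\mathcal A$ over all of $J$. For any fixed $r\in J$ and small enough $\delta$, this path joins $\mathfrak c(\psi_{r_0})$ to $\mathfrak c(\psi_r)$. ∎

### Deforming an Anosov gluing to a model

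Now let $\psi\in\mathcal A$. Let $V\in\mathcal U$ be the trace of the weak unstable foliation, which is $C^1$ by (F3).

A *step* is a pair $(p,q)$, where $q\in U$ and $p$ lies on the closed $V$-arc through $q$. It defines a linear map
$$G_{p,q}=Df_q\circ\mathrm{hol}_{p\to q}:(TS/V)_p\to(TS/V)_{f(q)},$$
where $\mathrm{hol}$ is the linear holonomy along the arc. The next lemma uses the familiar subaction construction of Mañé and Conze–Guivarc'h.

**Lemma 5.3.** *There are $\theta<1$ and $C^1$ norms on $V$ and $TS/V$ such that $\|Df^{-1}|_V\|\le\theta$ and $\|G_{p,q}\|\le\theta$ for every step.*

*Proof.* For $V$, approximate an adapted norm of the Anosov flow and use that return times are bounded below.

Start with any $C^1$ norm on $TS/V$ and put $e(p,q)=\log\|G_{p,q}\|$. Holonomy along arcs is bounded, so $e(p,q)\le C-\lambda\tau(q)$. Thus $e$ is bounded above, and its superlevel sets are compact.

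Consider a *chain* of $n$ steps, meaning that $p_{i+1}=f(q_i)$. A $V$-leaf through a point of $f(U)$ misses $L^u$, so $f^{-1}$ maps the whole leaf into one $V$-arc. Also $Df$ commutes with holonomy. By induction, the composition along the chain equals $Df^n_q\circ\mathrm{hol}_{p_1\to q}$ for some $q$ on the arc through $q_1$. By the Anosov property, we can fix $n$ such that $\sum e(p_i,q_i)\le-2$ for every chain of $n$ steps.

For $z\in S$ and an arbitrary sequence of $k\ge0$ steps, put $z_0=z$ and $z_i=f(q_i)$, and set
$$E=\sum_{i=1}^k\big(e(p_i,q_i)-R\,d(z_{i-1},p_i)\big).$$
If $R$ is large, then $E\le-1$ whenever $k=n$. Otherwise, letting $R\to\infty$ and using compactness, we would obtain a chain with sum at least $-1$.

Consequently $F(z)=\sup(E+k/n)$, taken over all $k$ and all sequences, is finite. It is $R$-Lipschitz and satisfies
$$F(p)\ge\tfrac1n+e(p,q)+F(f(q)).$$
Approximate $F$ within $1/(4n)$ by a smooth function $\tilde F$, and multiply the norm by $\exp\tilde F$. Every step now has norm at most $\exp(-1/(2n))$. ∎

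**Lemma 5.4.** *If $\psi\in\mathcal A$, then $\psi\in\mathfrak c(\psi)$.*

*Proof.* By Lemma 3.2, choose a good $\ell^s$ transverse to $V$, and then a good $\ell^u$ transverse to $\ell^s$. Let $H$ be the mollification of $\ell^s$ within angle $\delta$. Give $V$ and $H\cong TS/V$ the norms of Lemma 5.3, and use these norms in the charts. The chart bounds remain independent of $\delta$.

Since $Df(V)=V$, the map $f$ is represented by pairs $(P_0,P_0')$. Lemma 4.3 gives $\delta$-flat pairs $(P_1,P_1')$ that agree with them off a compact subset of $U$. Flatness and (3) give
$$|\partial_tP_1|\le C\delta,\qquad|\partial_xP_1'|\le C\delta,\qquad |\partial_tP_1'|\le C,\qquad |(DP_1\xi)_V|\le C\delta|\xi|.\tag{6}$$
Moreover $\partial_tP_0'=Df(\partial_tP_0)$ lies in $V$. So $C^{-1}\le|\partial_tP_0'|\le C$ by (5).

*First path: $P_0'\circ P_r^{-1}$.* This map is $f$ precomposed with a diffeomorphism preserving each $V$-arc. It preserves $V$ and acts on $TS/V$ by steps. Hence
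$$|w_H|\le\theta|v_H| .\tag{7}$$

The inequality $|\partial_tP_r|\le\theta|\partial_tP_0'|$ holds at $r=0$ by Lemma 5.3. It holds at $r=1$ by (6), for small $\delta$. By (4) it holds for all $r$.

Since $P_0$ is flat at infinity, $\partial_xP_r$ is bounded, uniformly over all gaps. Also $w_V=\xi_2\,\partial_tP_0'$. So $|v_V|\le c|v_H|+\theta|w_V|$ for some finite $c$. Finally $TL^u\subset V$. Thus (1) and (2) hold with $b=0$ and $c$ large, and the path is hyperbolic.

*Second path: $P_r'\circ P_1^{-1}$.* The inequality $|\partial_xP_r'|\le\theta|(\partial_xP_1)_H|$ holds at $r=0$ by (7). It holds at $r=1$ by (5) and (6), for small $\delta$. By (4) it holds for all $r$, and also $|\partial_tP_r'|\le C$. Since $v_H=\xi_1(\partial_xP_1)_H$, we obtain
$$|w_H|\le\theta|v_H|+C|w_V|,\qquad |v_V|\le C\delta\,(|v_H|+|w_V|).$$
So (1) and (2) hold with $b=C$ and $c=C\delta$. As $\theta$ is independent of $\delta$, this path is hyperbolic for small $\delta$.

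The two paths join $f$ to the $C\delta$-model $P_1'\circ P_1^{-1}$. After smoothing, and for small $\delta$, they join $\psi$ to $\mathfrak c(\psi)$ within $\mathcal A$. ∎

Lemmas 5.2 and 5.4 prove Theorem B. ∎

### Proof of Corollary C

A $C^1$-small change of $(X,\psi)$ changes the quotient flow, up to smooth orbit equivalence, by a $C^1$-small perturbation: one absorbs the change at the boundary into a flow collar. So being Anosov is an open condition on $(X,\psi)$. By structural stability, the orbit equivalence class is locally constant among Anosov pairs.

By (F1), the plugs $(M,X_r)$ are topologically equivalent. By Theorem A(b) at $r=0$, none of them has a coherent gap. Theorems A and B therefore assign to each $r$ a single orbit equivalence class: that of the Anosov gluings of $X_r$ strongly isotopic to $\psi_r$.

Fix $r$, and write the isotopy from Theorem A as $\psi_r\circ k_s$. The maps $k_s$ are supported in a compact set disjoint from the exit lamination of $X_r$. For $r'$ near $r$, this set is also disjoint from the exit lamination of $X_{r'}$. So $\psi_{r'}\circ k_s$ is a strongly transverse isotopy for $X_{r'}$. Its endpoint is Anosov, with flow orbit equivalent to that of $(X_r,\psi_r\circ k_1)$.

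The assigned class is thus locally constant in $r$, hence constant. At $r=0$ and $r=1$ it is the class of the given flow. ∎
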